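\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}

\title[Coverings by few nilpotent subgroups]{On groups with word values covered by few nilpotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Let $w$ be a multilinear commutator word. It is shown that if the $w$-values in a compact group $G$ are covered by fewer than $2^{\aleph_0}$ nilpotent subgroups, then $w(G)$ is finite-by-nilpotent. The main result is that the same conclusion holds for an arbitrary abstract group whose $w$-values are covered by finitely many nilpotent subgroups. For $w=[x,y]$ this was conjectured by Shumyatsky. If, in either situation, the commutators are covered by abelian subgroups, then $\gamma_3(G')$ is finite. Contrary to another conjecture of Shumyatsky, $G''$ can be infinite.
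\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and $w$ a group-word. We write $G_w$ for the set of $w$-values in $G$ and $w(G)$ for the subgroup they generate. If $G_w$ is covered by few subgroups with a given property, one hopes that $w(G)$ nearly has that property too. For $w=x$ the situation is well understood. Tomkinson \cite{tomki} proved that $G$ is a union of finitely many nilpotent subgroups precisely when some term $Z_t(G)$ of the upper central series has finite index. By theorems of Baer and Hall \cite{hall} this happens precisely when $G$ is finite-by-nilpotent.

Shumyatsky \cite{shu} proved that if the commutators in a profinite group $G$ are covered by countably many nilpotent subgroups, then $G'$ is finite-by-nilpotent. Detomi, Morigi and Shumyatsky \cite{dms2} extended this to all multilinear commutator words, that is, words obtained by nesting commutators without repeating a variable. Coverings by countably many cosets were treated in \cite{dms3}. All these results concern profinite groups and rest on the Baire Category Theorem. Our first theorem weakens the assumptions on both the group and the covering. Compact groups are assumed to be Hausdorff, and for them $w(G)$ denotes the closed subgroup generated by $G_w$.

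\begin{theorem}\label{comp} Let $w$ be a multilinear commutator word and $G$ a compact group. The following conditions are equivalent.
\begin{enumerate}
\item The set $G_w$ is covered by fewer than $2^{\aleph_0}$ nilpotent subgroups;
\item The subgroup $w(G)$ is finite-by-nilpotent;
\item For some $t$ the subgroup $Z_t(w(G))$ is open in $w(G)$.
\end{enumerate}
\end{theorem}

The cardinal is best possible, since a free profinite group of rank two is a union of $2^{\aleph_0}$ procyclic subgroups.

Much less has been known about abstract groups, where no category argument is available. It was conjectured in \cite{shu} that $G'$ is finite-by-nilpotent whenever the commutators of an abstract group $G$ are covered by finitely many nilpotent subgroups (see also \cite[Problem 3.4]{survey}). The first difficulty is to show that such a group is virtually soluble. For profinite groups the next theorem is due to Acciarri and Shumyatsky \cite{as}.

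\begin{theorem}\label{sol} Let $w$ be a multilinear commutator word and $G$ any group. The set $G_w$ is covered by finitely many soluble subgroups if and only if $G$ is virtually soluble.
\end{theorem}

Our main result establishes the conjecture for all multilinear commutator words, and with bounds.

\begin{theorem}\label{main} Let $w$ be a multilinear commutator word and $G$ any group. The following conditions are equivalent.
\begin{enumerate}
\item The set $G_w$ is covered by finitely many nilpotent subgroups;
\item The subgroup $w(G)$ is finite-by-nilpotent;
\item For some $t$ the subgroup $Z_t(w(G))$ has finite index in $w(G)$.
\end{enumerate}
Moreover, if $G_w$ is covered by $m$ nilpotent subgroups of class at most $c$, then $|\gamma_s(w(G))|\leq s$ for a number $s$ depending only on $w$, $m$ and $c$.
\end{theorem}

In Theorems \ref{comp} and \ref{main} the covering subgroups may equally be finite-by-nilpotent, because such a group is a finite union of nilpotent subgroups. Some restriction on the word is necessary. Indeed, let $M$ be an infinite Cartesian power of the natural module for $S_3=GL_2(2)$ and let $G=M\rtimes S_3$. The cubes generate $G$ and lie in the three Sylow $2$-subgroups, which are nilpotent, but $G$ is not finite-by-nilpotent.

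A second conjecture in \cite{shu} states that $G''$ is finite if the commutators of a profinite group $G$ are covered by countably many abelian subgroups. The same question for finite coverings of abstract groups goes back to Fern\'andez-Alcober and Shumyatsky \cite{fs} (see \cite[Problems 3.5 and 3.6]{survey}). We show that both statements are false, and that both become true one step further down the lower central series of $G'$.

\begin{theorem}\label{ab}\leavevmode
\begin{enumerate}
\item Let $G$ be a group whose commutators are covered by finitely many abelian subgroups, or a compact group whose commutators are covered by fewer than $2^{\aleph_0}$ abelian subgroups. Then $\gamma_3(G')$ is finite.
\item There is a pro-$3$ group $G$ whose commutators are covered by finitely many abelian subgroups while $G''$ is infinite.
\item For every $t$ there is a pro-$3$ group $G$ whose commutators are covered by finitely many nilpotent subgroups of class at most two while $\gamma_t(G')$ is infinite.
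\end{enumerate}
\end{theorem}

The proof of Theorem \ref{sol} uses the Furstenberg boundary and invariant random subgroups. Theorems \ref{comp} and \ref{main} depend on the classification of finite simple groups through one application of \cite{lost}. The number $s$ in Theorem \ref{main} comes from an ultraproduct argument, and we have no explicit estimate for it.

\section{On multilinear commutators and virtually soluble groups}

From now on $w$ is a multilinear commutator word in $n$ variables, and $[x,y]=x^{-1}y^{-1}xy$. For normal subgroups $A_1,\dots,A_n$ of $G$ let $w(A_1,\dots,A_n)$ be the subgroup generated by the elements $w(a_1,\dots,a_n)$ with $a_j\in A_j$. If $w=[u,v]$, this is the commutator of the corresponding subgroups for $u$ and $v$. In particular $G^{(n)}\leq w(G)$. We write $w_k=[w,\dots,w]$, where the $k$ copies of $w$ involve disjoint sets of variables. Thus $w_k(G)=\gamma_k(w(G))$.

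The first lemma is a restatement of \cite[Lemma 4]{dms1}. The second is a variant of \cite[Lemma 2.5]{dms3}.

\begin{lemma}\label{cong} Let $B_j\leq A_j$ be normal subgroups of $G$, and let $a_j\in A_j$, for $j=1,\dots,n$. Modulo $\prod_jw(A_1,\dots,A_{j-1},B_j,A_{j+1},\dots,A_n)$, the element $w(a_1,\dots,a_n)$ depends only on the cosets $a_jB_j$.
\end{lemma}

\begin{lemma}\label{box} Let $L_1,\dots,L_n\leq L$ be normal subgroups of $G$, and let $a_j\in G$ satisfy $[a_j,L]\leq L_j$. Let $Y$ be the set of values of $w$ on $a_1L_1\times\dots\times a_nL_n$ and put $D=\langle Y^{-1}Y\rangle$. If $x_j\in L_j\cup a_jL_j$ for all $j$, and $x_j\in L_j$ for at least one $j$, then $w(x_1,\dots,x_n)\in D$.
\end{lemma}
\begin{proof} The set $Y$ lies in one coset of $L$ and is invariant under conjugation by $L$. So $D$ is a normal subgroup of $L$, and for each $g\in G$ the elements $h\in L$ with $[h,g]\in D$ form a subgroup. Further, $YY^{-1}\subseteq D$, because $h=y'y^{-1}$ equals $(hyh^{-1})^{-1}y'$.

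We use induction on $n$, the case $n=1$ being clear. Let $w=[u,v]$, and define $Y_u,D_u,Y_v,D_v$ in the same way. Let $z\in Y_v$. If $y,yh\in Y_u$, then
\[[h,z]=([y,z]^h)^{-1}[yh,z]\in D.\]
Hence $[g,z]\in D$ for all $g\in D_u$. If $z,zh\in Y_v$ and $g\in Y_u\cup D_u$, then
\[[g,h]=[g,zh]([g,z]^h)^{-1}\in D.\]
Hence $[g,h]\in D$ for all $g\in Y_u\cup D_u$ and $h\in D_v$. By induction, $w(x_1,\dots,x_n)$ has one of these forms.
\end{proof}

We adopt some notation from \cite{dms1}. For an $n$-tuple $\mathbf i=(i_1,\dots,i_n)$ of nonnegative integers put $w(\mathbf i)=w(G^{(i_1)},\dots,G^{(i_n)})$. Let $w(\mathbf i^+)$ be the product of the $n$ subgroups obtained by increasing one entry of $\mathbf i$ by $1$. The generators $w(a_1,\dots,a_n)$ of $w(\mathbf i)$, where $a_j\in G^{(i_j)}$, will be called $\mathbf i$-values. The Three Subgroups Lemma and induction on $n$ give
\begin{equation}\label{central}
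[w(\mathbf i),G^{(t)}]\leq w(\mathbf i^+)\quad\text{whenever } t\geq\max_j i_j.
\end{equation}
Since $w(\mathbf i)\leq G^{(i_j)}$ for every $j$, the group $w(\mathbf i)/w(\mathbf i^+)$ is abelian.

\begin{lemma}\label{spread} Let $K_1,\dots,K_s$ be proper subgroups of $w(\mathbf i)$, not necessarily distinct, containing $w(\mathbf i^+)$. Then some $\mathbf i$-value lies outside $K_l$ for at least $s/2^n$ indices $l$.
\end{lemma}
\begin{proof} For $n=1$ we use random subproducts, as in \cite{babai}. Choose $g_l\in w(\mathbf i)\setminus K_l$ and consider $g=g_1^{e_1}\cdots g_s^{e_s}$, where $e_j\in\{0,1\}$. Fix $l$ and let $j$ be the last index with $g_j\notin K_l$. Whatever the other exponents are, at most one choice of $e_j$ puts $g$ in $K_l$. So on average $g$ lies outside at least $s/2$ of the subgroups.

Now let $w=[u,v]$. With the obvious notation, $w(\mathbf i)=[U,V]$ and $w(\mathbf i^+)=[U^+,V][U,V^+]$. By symmetry we may assume that a largest entry of $\mathbf i$ belongs to a variable of $v$. Set
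\[S_l=\{a\in U\mid [a,b]\in K_l\text{ for all }b\in V\}.\]
As $V$ is normal, the identities $[aa',b]=[a,b][a',[a,b]]^{-1}[a',b]$ and $[a^{-1},b]=[a,aba^{-1}]^{-1}$ show that $S_l$ is a subgroup. It contains $U^+$ and is proper in $U$. By induction, one of the defining generators $a$ of $U$ lies outside $S_l$ for at least $s/2^r$ indices $l$, where $r$ is the number of variables in $u$.

By \eqref{central}, the map $b\mapsto[a,b]w(\mathbf i^+)$ is a homomorphism on $V$. So for each of these indices $\{b\in V\mid[a,b]\in K_l\}$ is a proper subgroup of $V$ containing $V^+$. It remains to apply the induction hypothesis to $v$ and these subgroups.
\end{proof}

Abelian normal sections of $G$ will be regarded as right $G$-modules, written additively. As usual, $[M,{}_tQ]$ stands for $[M,Q,\dots,Q]$ with $t$ copies of $Q$.

\begin{lemma}\label{perfect} Let $Q$ be a finite perfect group and $M$ a $Q$-module. Suppose that for some $k$ the group $M(y-1)^k$ is finite for all $y\in Q_w$. Then $[M,{}_tQ]$ is finite for some $t$.
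\end{lemma}
\begin{proof} Factoring out a finite submodule, we may assume that $M(y-1)^k=0$ for all $y\in Q_w$. Let $\Lambda$ be the image of $\mathbb ZQ$ in $\operatorname{End}M$, and $I$ the image of the augmentation ideal.

Let $S$ be a finite simple $\Lambda$-module, of characteristic $p$. Every $w$-value acts on $S$ as a $p$-element. If $Q$ acted nontrivially, it would have a nonabelian simple quotient in which all $w$-values are $p$-elements. This is impossible, since by \cite{lost} every element of a nonabelian finite simple group is a commutator, and therefore a $w$-value. Thus $SI=0$.

As $\Lambda/p\Lambda$ has dimension at most $|Q|$, it follows that $I^{|Q|}\subseteq p\Lambda$ for every prime $p$. The additive group of $\Lambda$ is finitely generated, so $I^{|Q|}$ is finite. It is therefore annihilated by a power of $I$, and $I$ is nilpotent.
\end{proof}

Say that a normal subgroup $B$ of $G$ \emph{almost stabilizes} a normal section $M$ if $M$ has a finite $G$-invariant series in which every factor is finite or centralized by $B$. The next lemma holds both for abstract and for compact groups. In the compact case all subgroups, including those defining sections and series, are taken to be closed.

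\begin{lemma}\label{red} Let $G$ be virtually soluble. Suppose that every abelian normal section $M$ of $G$ has the following properties.
\begin{enumerate}
\item[(a)] For each $y\in G_w$ there is $k$ such that $M(y-1)^k$ is finite;
\item[(b)] Whenever $w(\mathbf i^+)$ centralizes $M$, the subgroup $w(\mathbf i)$ almost stabilizes $M$.
\end{enumerate}
Then $w(G)$ is finite-by-nilpotent.
\end{lemma}
\begin{proof} The group $W=w(G)$ has a finite $G$-invariant series with finite or abelian factors. By induction on its length we may assume that $W/M$ is finite-by-nilpotent, where $M$ is the last nontrivial term. By the theorems of Baer and Hall, a group is finite-by-nilpotent as soon as its quotient by a finite normal subgroup, or by a central subgroup, is. So we may assume that $M$ is abelian, and it suffices to show that $W$ almost stabilizes $M$.

Since $G^{(n)}\leq W$, some term $(G/M)^{(k)}$ of the derived series is finite and perfect. By (a) and Lemma \ref{perfect}, $G^{(k)}$ almost stabilizes $M$. Let $V_s$ be the product of the finitely many subgroups $w(\mathbf i)$ with $i_1+\dots+i_n=s$. Then $V_0=W$ and $V_{nk}\leq G^{(k)}$. Suppose that $V_{s+1}$ almost stabilizes $M$. For each $\mathbf i$ with sum $s$ we have $w(\mathbf i^+)\leq V_{s+1}$. We refine the series by means of (b), taking these tuples one at a time, and find that $V_s$ almost stabilizes $M$. The lemma follows by downward induction on $s$.
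\end{proof}

\section{On compact groups in which word values are covered by nilpotent subgroups}

Theorem \ref{comp} will be proved in this section, under the following standing assumption. It is inherited by quotients over closed normal subgroups.

\begin{hypothesis}\label{hc} The group $G$ is compact, and $G_w$ is covered by fewer than $2^{\aleph_0}$ nilpotent subgroups.
\end{hypothesis}

Let $\Gamma=N_1\times\dots\times N_r$, where the $N_j$ are closed normal subgroups of a compact group $G$. By a \emph{word map} $\Gamma\to G$ we mean a map given by a group-word with constants from $G$. A subgroup $L_1\times\dots\times L_r$ of $\Gamma$ is \emph{basic} if each $L_j$ is open in $N_j$ and normal in $G$. The identity of $G$ has a base of conjugation-invariant neighbourhoods, so every open subgroup of $\Gamma$ contains a basic one.

\begin{lemma}\label{analytic} If a word map $f:\Gamma\to G$ is trivial on an open set $U$ and $z\in U$, then $f$ is trivial on $z\Delta$ for some basic subgroup $\Delta$.
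\end{lemma}
\begin{proof} Let $\Gamma^0$ be the identity component of $\Gamma$, and let $\rho$ be a continuous finite-dimensional unitary representation of $G$. Applying $\rho$ to each coordinate, we map $\Gamma$ onto a compact Lie group, on which $\rho\circ f$ induces a real analytic map. This map is trivial on the image of $U$, which is open, and hence on every component meeting that image. By the Peter--Weyl theorem, $f$ is trivial on $U\Gamma^0$. Since $\Gamma/\Gamma^0$ is profinite, the result follows.
\end{proof}

The following lemma replaces the Baire Category Theorem. Its proof is the construction of Mycielski \cite{myc}; arguments of this kind were applied to word values in \cite{dks}.

\begin{lemma}\label{cantor} Assume Hypothesis \ref{hc} and let $\varphi:\Gamma\to G$ be a word map with values in $G_w$. Then there are $k\geq2$, elements $z_1,\dots,z_k\in\Gamma$ and a basic subgroup $\Delta$ such that
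\[[\varphi(z_1d_1),\dots,\varphi(z_kd_k)]=1\quad\text{for all }d_1,\dots,d_k\in\Delta.\]
\end{lemma}
\begin{proof} Suppose not. By Lemma \ref{analytic}, for every $k\geq2$ the open set
\[O_k=\{(z_1,\dots,z_k)\in\Gamma^k\mid[\varphi(z_1),\dots,\varphi(z_k)]\neq1\}\]
is dense. We choose nonempty open sets $U_\sigma\subseteq\Gamma$, indexed by finite binary strings, such that $U_\sigma$ contains the closures of $U_{\sigma0}$ and $U_{\sigma1}$, and $U_{\sigma_1}\times\dots\times U_{\sigma_k}\subseteq O_k$ whenever $k\geq2$ and $\sigma_1,\dots,\sigma_k$ are distinct strings of equal length. This is possible because at each length there are finitely many requirements, each of which can be met by shrinking the sets involved.

For every infinite binary string $\alpha$, compactness provides a point $z_\alpha$ lying in $U_\sigma$ for all initial segments $\sigma$ of $\alpha$. Then $(z_{\alpha_1},\dots,z_{\alpha_k})\in O_k$ whenever $\alpha_1,\dots,\alpha_k$ are distinct. So a nilpotent subgroup contains $\varphi(z_\alpha)$ for only finitely many $\alpha$. This contradicts Hypothesis \ref{hc}.
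\end{proof}

\begin{lemma}\label{module} Assume Hypothesis \ref{hc} and let $M$ be a closed abelian normal subgroup. Let $\varphi:\Gamma\to G$ be a word map whose values lie in $G_w$ and commute with each other modulo $C_G(M)$. Then there are $z_1,\dots,z_k\in\Gamma$, a basic subgroup $\Delta$ and an open subgroup $M_0$ of $M$ such that
\[M_0(\varphi(z_1d_1)-1)\cdots(\varphi(z_kd_k)-1)=0\quad\text{for all }d_1,\dots,d_k\in\Delta.\]
\end{lemma}
\begin{proof} Apply Lemma \ref{cantor} to the map $(z,x)\mapsto\varphi(z)^x$ on $\Gamma\times M$. We obtain points $(z_j,x_j)$ and a basic subgroup $\Delta\times M_0$. Put $g_j=\varphi(z_jd_j)^{x_j}$. For $x\in M_0$ write $g_1^x=g_1e$, where $e=[g_1,x]\in M$. The commutators $[g_1,\dots,g_j]$ with $j\geq2$ centralize $M$, and so
\[1=[g_1e,g_2,\dots,g_k]=[g_1,\dots,g_k][e,g_2,\dots,g_k]=[e,g_2,\dots,g_k].\]
This is the required equality.
\end{proof}

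The induction on sets of variables in the next proof is modelled on \cite{dms3}.

\begin{lemma}\label{cb} Assume Hypothesis \ref{hc} and let $M$ be a closed abelian normal subgroup centralized by $w(\mathbf i^+)$. Then $w(\mathbf i)$ almost stabilizes $M$.
\end{lemma}
\begin{proof} The group $B=w(\mathbf i)$ generates a commutative ring of endomorphisms of $M$. For $S\subseteq B$ let $I(S)$ be the ideal of this ring generated by all $y-1$ with $y\in S$. Call $S$ \emph{small} if some power of $I(S)$ annihilates an open subgroup of $M$. By commutativity and continuity, finitely many small sets generate a small closed subgroup. It suffices to prove that $B$ is small. Indeed, we can then take the open subgroup $M_0$ annihilated by a power of $I(B)$ to be normal in $G$, and the closures of the subgroups $M_0I(B)^j$ give the required series.

Put $N_j=G^{(i_j)}$. For a basic subgroup $H=H_1\times\dots\times H_n$ of $N_1\times\dots\times N_n$ and $J\subseteq\{1,\dots,n\}$, let $B_J(H)=w(A_1,\dots,A_n)$, where $A_j=H_j$ if $j\in J$ and $A_j=N_j$ otherwise. We show by downward induction on $|J|$ that $B_J(H)$ is small for some $H$. The case $J=\varnothing$ is what we need.

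By induction we can choose $H$ so that $C=\prod_{j\notin J}B_{J\cup\{j\}}(H)$ is small; here the empty product is trivial. Fix a tuple $a=(a_j)$ with $a_j\in N_j$ for $j\notin J$ and $a_j=1$ for $j\in J$. Apply Lemma \ref{module} to the map $\varphi(h)=w(a_1h_1,\dots,a_nh_n)$ on $H$. We obtain $z_1,\dots,z_k\in H$ and $\Delta=L_1\times\dots\times L_n$ such that $I(K_1)\cdots I(K_k)$ annihilates an open subgroup of $M$, where $K_r=\langle\varphi(z_r\Delta)\rangle$. The subgroup $L=\bigcap_jC_G(N_j/L_j)$ is open and normal in $G$. After replacing each $L_j$ by $L_j\cap L$ we have $[N_j,L]\leq L_j\leq L$.

Let $Y_a$ be the set of elements $w(x_1,\dots,x_n)$ with $x_j\in L_j$ for $j\in J$ and $x_j=a_j$ for $j\notin J$. In such an element, multiply each $a_j$ with $j\notin J$ by the $j$th coordinate of $z_r$. By Lemma \ref{cong} the value is unchanged modulo $C$, and by Lemma \ref{box} the new value lies in $K_r$. Thus $Y_a\subseteq K_rC$ for every $r$. It follows that
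\[I(Y_a)^k\subseteq I(K_1)\cdots I(K_k)+I(C),\]
and so $Y_a$ is small.

Now let each $a_j$ with $j\notin J$ run through a transversal of $H_j$ in $N_j$, and let $H^*$ be the intersection of the finitely many resulting subgroups $\Delta$. By Lemma \ref{cong}, $B_J(H^*)$ lies in the closed subgroup generated by $C$ and the sets $Y_a$. Hence it is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}] Conditions (2) and (3) are equivalent by the theorems of Baer and Hall. If (3) holds, then $w(G)$ is covered by finitely many nilpotent subgroups of the form $\langle g,Z_t(w(G))\rangle$.

Assume (1). Lemma \ref{cantor}, applied to $w$ on $G^n$, shows that some word $w_k$ is trivial on a product of cosets of an open normal subgroup $L$. By Lemma \ref{box}, $w_k(L)=1$. So $G$ is virtually soluble. Condition (a) of Lemma \ref{red} follows from Lemma \ref{module} with $\varphi$ constant, and condition (b) from Lemma \ref{cb}, both applied to quotients of $G$. Therefore (2) holds.
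\end{proof}

\section{On abstract groups in which word values are covered by soluble subgroups}

We turn to Theorem \ref{sol}. The hypothesis below passes to subgroups and quotients, with the same $m$ and $d$.

\begin{hypothesis}\label{hs} The set $G_w$ is contained in $G_1\cup\dots\cup G_m$, where the $G_i$ are soluble subgroups of $G$ of derived length at most $d$.
\end{hypothesis}

\begin{lemma}\label{ln} A locally nilpotent group satisfying Hypothesis \ref{hs} is soluble.
\end{lemma}
\begin{proof} We claim that if a nilpotent group $P$ is generated by a normal subset $X$ covered by subgroups $P_1,\dots,P_m$ of derived length at most $d$, then $P^{(md)}=1$. This is trivial for $m=0$. Let $N$ be generated by the conjugacy classes in $X$ that do not meet $P_m$. By induction $N^{((m-1)d)}=1$. Every other class in $X$ meets $P_m$, so $P=P_mNP'$. As $P$ is nilpotent, $P=P_mN$, and the claim follows.

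Taking $P=w(B)$, we see that $B^{(n+md)}=1$ for every finitely generated subgroup $B$ of the given group.
\end{proof}

\begin{lemma}\label{power} If the direct power $B^m$ satisfies Hypothesis \ref{hs}, then $B^{(n+d)}=1$.
\end{lemma}
\begin{proof} Suppose that for each $i$ the projection of $G_i$ to the $i$th factor misses some $b_i\in B_w$. Then $(b_1,\dots,b_m)$ is a $w$-value lying in no $G_i$. So one of these projections contains $w(B)$.
\end{proof}

We need the following fact \cite[Proposition 7]{furman}. A countable group $G$ acts on a compact space $\partial G$, its Furstenberg boundary, in such a way that the kernel of the action is amenable and the weak$^*$ closure of the orbit of any probability measure contains all point masses. The way we use it is close to arguments in \cite{bdl,bkko}.

\begin{lemma}\label{amen} A countable group $G$ satisfying Hypothesis \ref{hs} is amenable.
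\end{lemma}
\begin{proof} Being amenable, $G_i$ fixes a probability measure $\mu_i$ on $\partial G$. Let $z\in\partial G$ and choose a net $g_\alpha$ in $G$ that carries the average of the $\mu_i$ to the point mass $\delta_z$ in the limit. Then $g_\alpha\mu_i\to\delta_z$ for every $i$. Let $x\in G_w$. Passing to a subnet, we may assume that all the elements $g_\alpha^{-1}xg_\alpha$ lie in the same $G_i$. Then $x$ fixes every $g_\alpha\mu_i$, and hence fixes $z$. Thus $w(G)$ acts trivially on $\partial G$, and so it is amenable. Finally, $G/w(G)$ is soluble.
\end{proof}

Let $R(G)$ be the intersection of the kernels of all finite-dimensional unitary representations of $G$. Its image in a quotient $G/N$ lies in $R(G/N)$.

\begin{lemma}\label{top} If a countable group $G$ satisfies Hypothesis \ref{hs}, then $G/R(G)$ is virtually soluble.
\end{lemma}
\begin{proof} In the profinite completion of $G$, the $w$-values are covered by the closures of the images of the $G_i$. By the profinite case of Theorem \ref{sol} (see \cite{as} or \cite[Theorem 3.8]{survey}) the completion is virtually soluble. So $G/F$ is virtually soluble, where $F$ is the finite residual of $G$.

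Let $\rho$ be a finite-dimensional unitary representation. By Lemma \ref{amen} and the Tits alternative \cite{tits}, $\rho(G)$ is virtually soluble. Its closure is a compact Lie group whose identity component is soluble, and therefore abelian. This component has finite index, so it contains $\rho(F)$. Hence $F'\leq R(G)$, and the lemma follows.
\end{proof}

The subgroups of a countable group $G$ form a closed subspace of $\{0,1\}^G$, on which $G$ acts by conjugation. We will use the Jacobs--de Leeuw--Glicksberg theorem in the following form (see \cite{dg} and \cite[Chapter 16]{efhn}). If $\pi$ is a unitary representation of $G$, then the orthogonal projection onto the closed span of the finite-dimensional invariant subspaces lies in the closure of $\pi(G)$ in the weak operator topology.

\begin{lemma}\label{irs} Let $G$ be a countable group satisfying Hypothesis \ref{hs}, and let $\nu$ be a $G$-invariant Borel probability measure on its space of subgroups. Suppose that almost every subgroup is contained in $R(G)$ and has derived length at most $e$. Then some soluble normal subgroup of $G$ contains almost every subgroup.
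\end{lemma}
\begin{proof} It suffices to treat the case $e=1$. Indeed, in general we apply induction to the image of $\nu$ under $K\mapsto K'$, which gives a soluble normal subgroup $N$. We then apply the case $e=1$ in $G/N$ to the image of $\nu$ under $K\mapsto KN/N$. Both maps are Borel and equivariant.

So let $e=1$ and write $R=R(G)$. Let $\chi_x\in L^2(\nu)$ be the characteristic function of the set of subgroups containing $x$. The natural unitary representation $\pi$ on $L^2(\nu)$ satisfies $\pi(g)\chi_x=\chi_{gxg^{-1}}$. If $\langle\chi_x,\chi_y\rangle\neq0$, then $x$ and $y$ lie in a common abelian subgroup, and so they commute. The set $X=\{x\in G\mid\chi_x\neq0\}$ is a normal subset of $G$ contained in $R$. As $G$ is countable, almost every subgroup is contained in $X$. We must show that $\langle X\rangle$ is soluble.

Fix $x\in X$. Let $P$ be the projection described before the lemma and put $f=P\chi_x$. Then $f\neq0$, since $\langle f,1\rangle=\langle\chi_x,1\rangle>0$. The operator $P$ commutes with $\pi(G)$, and $R$ acts trivially on its range. Therefore $P\chi_y=f$ for every $y\in x^R$. Let $Y$ be a finite subset of $x^R$. We choose $g_1,\dots,g_m\in G$ in succession so that
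\[\langle\pi(g_j)\chi_y,f\rangle\neq0\quad\text{and}\quad\langle\pi(g_j)\chi_y,\pi(g_i)\chi_{y'}\rangle\neq0\]
for all $y,y'\in Y$ and $i<j$. This can be done: at step $j$ we have finitely many weakly open conditions on the operator $\pi(g_j)$, and $P$ satisfies all of them.

Put $B=\langle Y\rangle$. The subgroups $g_jBg_j^{-1}$ commute pairwise, so the natural homomorphism from $B^m$ onto their product has central kernel. Thus $(B/Z(B))^m$ is a section of $G$, and $B^{(n+d+1)}=1$ by Lemma \ref{power}. Since $Y$ was arbitrary, $\langle x^R\rangle^{(n+d+1)}=1$.

Finally, let $N_j$ be the product of the subgroups $\langle x^R\rangle^{(j)}$ over all $x\in X$. Then $N_0=\langle X\rangle$ and $N_{n+d+1}=1$. Each factor $N_j/N_{j+1}$ is generated by abelian normal subgroups. It is locally nilpotent by Fitting's theorem, and so soluble by Lemma \ref{ln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}] A group with a soluble normal subgroup $N$ of finite index is covered by finitely many soluble subgroups $\langle g,N\rangle$.

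Conversely, assume Hypothesis \ref{hs}, and suppose first that $G$ is countable. Put $R=R(G)$. Let $\Omega$ be the set of $m$-tuples of subgroups of $R$ that have derived length at most $d$ and together cover $R_w$. This is a nonempty compact $G$-space. By Lemma \ref{amen} it carries an invariant probability measure. Applying Lemma \ref{irs} to the $m$ marginals, we find a soluble normal subgroup of $G$ containing all the entries of almost every tuple. It contains $w(R)$, and so $R$ is soluble. By Lemma \ref{top}, $G$ is virtually soluble.

Now let $G$ be arbitrary. There is a number $k$ such that every finitely generated subgroup of $G$ has a normal subgroup whose index and derived length are at most $k$. Otherwise, taking one exception for each $k$, we would generate a countable subgroup that is not virtually soluble. Each finitely generated subgroup has only finitely many such normal subgroups, so the usual inverse limit argument produces one in $G$.
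\end{proof}

\section{On abstract groups in which word values are covered by nilpotent subgroups}

To prove Theorem \ref{main} it remains to check the conditions of Lemma \ref{red}.

\begin{hypothesis}\label{hn} The set $G_w$ is contained in $G_1\cup\dots\cup G_m$, where the $G_i$ are nilpotent subgroups of class at most $c$, and $M$ is an abelian normal subgroup of $G$.
\end{hypothesis}

\begin{lemma}\label{colour} Assume Hypothesis \ref{hn}. The set $G_w$ can be coloured with $m$ colours so that
\[|M(y_0-1)\cdots(y_c-1)|\leq m\]
whenever $y_0,\dots,y_c$ have the same colour. In particular, $|M(y-1)^{c+1}|\leq m$ for every $y\in G_w$.
\end{lemma}
\begin{proof} For $y\in G_w$, the coset $y[M,y]=y^M$ consists of $w$-values. Each $G_i$ meets it in the empty set or in a coset of $G_i\cap[M,y]$. By Neumann's lemma \cite{neu2}, if a group is covered by $m$ cosets, then one of the corresponding subgroups has index at most $m$. So there is $i$ such that $y\in G_iM$ and $G_i\cap[M,y]$ has index at most $m$ in $[M,y]$. Take one such $i$ as the colour of $y$.

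If $y_0,\dots,y_c$ have colour $i$, then they act on $M$ as elements of $G_i$. Hence $(y_1-1)\cdots(y_c-1)$ annihilates $G_i\cap M$, which contains a subgroup of index at most $m$ in $M(y_0-1)$.
\end{proof}

\begin{lemma}\label{nb} Assume Hypothesis \ref{hn} and suppose that $w(\mathbf i^+)$ centralizes $M$. Then $[M,{}_tw(\mathbf i)]$ is finite for $t=mc+m+1$.
\end{lemma}
\begin{proof} The group $B=w(\mathbf i)$ generates a commutative ring $\Lambda$ of endomorphisms of $M$. Let $I$ be the ideal generated by the elements $y-1$, where $y$ is an $\mathbf i$-value. Then $[M,{}_tB]=MI^t$.

Among any $mc+1$ values, $c+1$ have the same colour. By Lemma \ref{colour} and commutativity, $MI^{mc+1}$ is a sum of $\Lambda$-submodules $C$ of order at most $m$. Each of them satisfies $CI^m=CI^{m+1}$. Therefore $MI^t$ is the directed union of finite submodules $T$ such that $TI=T$. It is enough to bound the composition length $s$ of such a submodule $T$.

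By Nakayama's lemma some element of $I$ acts on $T$ as the identity. So $B$ acts nontrivially on each of the composition factors $S_1,\dots,S_s$ of $T$. Apply Lemma \ref{spread} to the subgroups $C_B(S_l)$. We obtain a $w$-value $y\in B$ acting nontrivially on at least $s/2^n$ of the factors. As $\Lambda$ is commutative, $y-1$ is bijective on each of those factors. Consequently
\[2^{s/2^n}\leq|T(y-1)^{c+1}|\leq m,\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] As in the proof of Theorem \ref{comp}, conditions (2) and (3) are equivalent and imply (1). Assume (1). By Theorem \ref{sol}, $G$ is virtually soluble. Lemmas \ref{colour} and \ref{nb}, applied to quotients of $G$, give conditions (a) and (b) of Lemma \ref{red}. So (2) holds.

Suppose that the last assertion fails for some $w,m,c$. Then for every $s$ there is a group $A_s$ that has a covering of the stated kind and satisfies $|\gamma_s(w(A_s))|>s$. Let $A$ be a nonprincipal ultraproduct of these groups. Its $w$-values are again covered by $m$ nilpotent subgroups of class at most $c$. Hence $w_t(A)$ has finite order, say $r$, for some $t$. The existence of a subgroup of order $r$ containing all $w_t$-values is a first-order property. So $|\gamma_t(w(A_s))|\leq r$ for infinitely many $s$, which is a contradiction.
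\end{proof}

\section{On groups in which commutators are covered by abelian subgroups}

In both cases of Theorem \ref{ab}(1) we will reduce the problem to the next lemma.

\begin{lemma}\label{ring} Let $H$ be a normal subgroup of finite index in a group $G$. Suppose that $[H,G]$ is abelian and that $[h,a]$ commutes with $[a,b]$ for all $h\in H$ and $a,b\in G$. Then $\gamma_3(G')$ is finite.
\end{lemma}
\begin{proof} Put $N=[H,G]$. By Schur's theorem $G'/N$ is finite. By Baer's theorem it is therefore enough to show that $N\leq Z_2(G')$.

Fix $h\in H$ and extend the $G$-module $N$ to $N\oplus\mathbb Ze$ by the rule $eg=e+[h,g]$. Let $\Lambda$ be the ring of endomorphisms of this module generated by $G$. Write $\bar g=g-1$, let $I$ be the ideal spanned by all $\bar g$, and put $(r,s)=rs-sr$. In what follows $a,x,y\in G$ and $r,s\in\Lambda$.

By assumption $\bar ag=\bar a$ for $g=[a,b]$, and hence for every $g$ in the normal subgroup $[a,G]$. Since $(a,b)=ba([a,b]-1)$, this gives
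\begin{equation}\label{r1}\bar a\,r\,(a,s)=0.\end{equation}
Take $a=xy$, so that $\bar a=\bar xy+\bar y$ and $(a,s)=x(y,s)+(x,s)y$. Expanding and using \eqref{r1} for $x$ and $y$, we get
\[\bar x\,rx\,(y,s)+\bar y\,r\,(x,s)\,y=0.\]
Left multiplication by $\bar x\Lambda$ kills the second term, whence
\begin{equation}\label{r2}\bar x\Lambda\bar x\Lambda(y,s)=0.\end{equation}
So the preceding equality reads $\alpha=-\beta y$, where $\alpha=\bar xr(y,s)$ and $\beta=\bar yr(x,s)$. Replace $y$ by $y^2$ in this relation. By \eqref{r1} the left side becomes $\alpha+\alpha y$. Since $y^2-1=2\bar y+\bar y^2$, by \eqref{r2} the right side becomes $-2\beta y^2=2\alpha y$. Hence $\alpha=\alpha y$, and so $\alpha=-\beta$. By additivity,
\begin{equation}\label{r3}p\,r\,(q,s)=-q\,r\,(p,s)\quad\text{for all }p,q\in I.\end{equation}

It follows from \eqref{r3} that for $p_1,\dots,p_k,q\in I$ the element $p_1\cdots p_kr(q,s)$ changes sign when $q$ is interchanged with any $p_j$. So it changes sign under every transposition of the $p_j$. In particular, $p_1p_2p_3r(q,s)=p_3p_1p_2r(q,s)$. On the other hand, regarding $p_1p_2$ as a single element of $I$, we see that these two elements are negatives of each other. Therefore
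\[p_1(p_2,p_3)r(q,s)=2p_1p_2p_3r(q,s)=0.\]
Thus $IJ^2=0$, where $J$ is the ideal generated by all $(r,s)$. If $u,v\in G'$, then $\bar u,\bar v\in J$, and so $e\bar a\bar u\bar v=0$. In other words $[h,a,u,v]=1$, as required.
\end{proof}

\begin{lemma}\label{abc} Let $G$ be a compact group whose commutators are covered by fewer than $2^{\aleph_0}$ abelian subgroups. Then $G$ has a subgroup $H$ as in Lemma \ref{ring}.
\end{lemma}
\begin{proof} Every nonempty open subset of $G\times G$ contains a nonempty open set on which the values of $[x,y]$ commute pairwise. Otherwise we could repeatedly choose two open subsets giving noncommuting values and, as in Lemma \ref{cantor}, obtain $2^{\aleph_0}$ pairwise noncommuting commutators.

Combining this with Lemmas \ref{analytic} and \ref{box}, we find open normal subgroups $G=H_0\geq H_1\geq\dots\geq H_4$ with the following property. For each $j\leq3$ and all $a,b\in G$, there are $a'\in aH_j$ and $b'\in bH_j$ such that
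\[\langle[a',b'],\ [H_{j+1},a'],\ [H_{j+1},b'],\ H_{j+1}'\rangle\]
is abelian. Here $[H_{j+1},a]\leq[H_{j+1},a']H_j'$, similarly for $b$, and $[a,b]\in[a',b'][H_j,G]$.

Taking $j=0$, we see that $H_1'$ is abelian. Then $j=1$ shows that $H_2'$ centralizes $[H_2,G]$. Next, $j=2$ shows that $[H_3,G]$ is abelian and that $H_3'$ centralizes $G'$. Finally, $j=3$ shows that $[H_4,a]$ centralizes $[a,b]$. So we can take $H=H_4$.
\end{proof}

For abstract groups we use measure in place of topology. An amenable group $G$ has a finitely additive probability measure $\mu$, defined on all subsets and invariant under left and right translations. The formula $\nu(S)=\int\mu\{y\mid(x,y)\in S\}\,d\mu(x)$ defines a measure of the same kind on $G\times G$.

If $1\in X=X^{-1}$ and $\mu(X)>0$, then $\langle X\rangle$ has finite index and equals $X^r$ for some $r$. Indeed, otherwise $X$ would have infinitely many disjoint translates. We also need two published results. By \cite{bl,schl}, if $K$ is a subgroup of a group $A$ and the indices $|K:K\cap K^g|$ are bounded for $g\in A$, then $K$ is commensurable with a normal subgroup of $A$. By \cite{neu1}, a group whose conjugacy classes have bounded size has finite commutator subgroup.

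\begin{lemma}\label{dense} Let $K$ be a subgroup of an amenable group $G$ such that $\nu\{(x,y)\mid[x,y]\in K\}>0$. Then $G$ has a subgroup $L$ of finite index such that $|L':L'\cap K|$ is finite.
\end{lemma}
\begin{proof} Put $Y_x=\{y\mid x^y\in xK\}$. For some $\varepsilon>0$ the set $X_0=\{x\mid\mu(Y_x)\geq\varepsilon\}$ has positive measure. Let $x\in X_0$. The elements of $Y_xg$ conjugate $x$ into $g^{-1}xK$ if $g\in K$, and into $xKg$ if $g\in xKx^{-1}$. There are at most $1/\varepsilon$ pairwise disjoint translates of $Y_x$. Hence $K\cap xKx^{-1}$ has index at most $1/\varepsilon$ in both $K$ and $xKx^{-1}$.

Let $X$ be the set of all $x\in G$ with the latter property. It is symmetric and contains $X_0\cup K$. So $A=\langle X\rangle$ has finite index and equals $X^r$ for some $r$, and the indices $|K:K\cap K^g|$ are bounded for $g\in A$. Let $N$ be a normal subgroup of $A$ commensurable with $K$. Put $q=|KN:N|$ and $\delta=\varepsilon/(q|G:A|)$.

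For $x\in X_0$, partition $Y_x$ according to the cosets $yA$ and $x^yN$. Some part has measure at least $\delta$. If $y_0$ lies in this part and $z=x^{y_0}$, then the part is contained in $y_0C_A(zN)$. So $zN$ has at most $1/\delta$ conjugates in $A/N$, and $x\in zK$. Let $Z$ be the set of all elements of $A$ whose images have at most $1/\delta$ conjugates in $A/N$. We have shown that $X_0\subseteq ZK$, which is a union of $q$ translates of $Z$. Hence $\mu(Z)>0$. Therefore $L=\langle Z\rangle$ has finite index, and the conjugacy classes of $L/N$ have bounded size. Thus $L'N/N$ is finite, and the lemma follows.
\end{proof}

\begin{lemma}\label{aba} Let the commutators of a group $G$ be covered by abelian subgroups $G_1,\dots,G_m$. Then, for some finite normal subgroup $F$, the group $G/F$ has a subgroup $H$ as in Lemma \ref{ring}.
\end{lemma}
\begin{proof} By Theorem \ref{sol}, $G$ is amenable. Put $S_i=\{(x,y)\mid[x,y]\in G_i\}$. By Lemma \ref{dense} there is a normal subgroup $L$ of finite index such that $|L':L'\cap G_i|$ is finite whenever $\nu(S_i)>0$.

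Fix $a,b\in G$. Let $K$ be generated by the commutators $[x,y]$ with $(x,y)$ in $\Pi=aL\times bL$, and put $D=[L,a][L,b]L'$. This subgroup is normal in $\langle a,b,L\rangle$, and all the above commutators lie in $[a,b]D$. Modulo $L'$ we have $[ah,bh']=[a,b]\theta(h,h')$, where $\theta:L\times L\to L/L'$ is a homomorphism. By Lemma \ref{box}, the image of $\theta$ is $D/L'$ and $K=\langle[a,b]\rangle D$.

Call $i$ \emph{essential} if $\nu(S_i\cap\Pi)>0$. For such $i$, the pairs $(h,h')$ with $[ah,bh']\in G_iL'$ form a coset of $\theta^{-1}(G_iL'/L')$ of positive measure. So this subgroup has finite index in $L\times L$. As $|G_iL':G_i|$ is finite, so is $|D:D\cap G_i|$. Moreover $G_i$ meets $[a,b]D$. Hence $G_i\cap K$ has finite index in $K$.

Let $T$ be generated by the subgroups $G_i\cap K$ with $i$ essential. We claim that $T=K$. We have $[x,y]\in T$ for all $(x,y)\in\Pi$ outside a null set. For $h,h'\in L$ consider the identities
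\[[h,y]=[x^h,y^h]^{-1}[xh,y],\qquad[h,h']=[h,yh'][h^{h'},y^{h'}]^{-1}.\]
By invariance of the measures, the first shows that for each $h$ we have $[h,y]\in T$ for almost all $y\in bL$. The second then shows that $L'\leq T$. So the pairs $(h,h')$ with $[ah,bh']\in T$ form a coset of a subgroup of $L\times L$. Its complement is null, and therefore empty. This proves the claim.

Thus $K$ is generated by finitely many abelian subgroups of finite index. It is central-by-finite, and $K'$ is finite by Schur's theorem. As $a$ and $b$ vary, we obtain finitely many subgroups $K$, which are permuted by $G$. By Dietzmann's lemma their commutator subgroups generate a finite normal subgroup $F$. Modulo $F$, each subgroup $\langle[a,b],[L,a],[L,b]\rangle$ is abelian. So we can take $H=LF/F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ab}] Part (1) follows from Lemmas \ref{ring}, \ref{abc} and \ref{aba}. In the compact case the abstract subgroup $\gamma_3(G')$ is finite, so it coincides with the closed one.

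For the examples, let $E$ be the exterior algebra over $\mathbb F_3$ on generators $e_1,\dots,e_{2t+1}$. Its elements with constant term $1$ form a finite $3$-group $A$. Let $M$ be the Cartesian product of countably many copies of $E$, on which $A$ acts by right multiplication. Then $G=M\rtimes A$ is a pro-$3$ group.

Even elements of $E$ are central, while odd elements anticommute and have square zero. Hence, if $x,y\in A$ have odd parts $x_1,y_1$, then
\[[x,y]-1=x^{-1}y^{-1}(xy-yx)=2x^{-1}y^{-1}x_1y_1,\]
where $x_1y_1$ is central and has square zero. So the finitely many subgroups $M\langle[x,y]\rangle$ have class at most two, and they cover the commutators of $G$. On the other hand, $G'$ contains $Me_{2t+1}$ and the elements $[1+e_{2j-1},1+e_{2j}]=1+2e_{2j-1}e_{2j}$. Therefore $\gamma_{t+1}(G')$ contains the infinite group $Me_1e_2\cdots e_{2t+1}$. This proves (3).

Now let $t=1$, so that $G''$ is infinite. For $x,y\in A$ put
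\[M_{x,y}=[M,\langle x,y\rangle]=M(x-1)+M(y-1).\]
The commutator of an element of $xM$ with an element of $yM$ lies in $[x,y]M_{x,y}$. Let $a$ and $b$ be the components of degree one of $x$ and $y$. Products of degree at least four vanish in $E$, so $x_1y_1=ab$ and
\[(x-1)ab=a^2b=0,\qquad(y-1)ab=bab=0.\]
Hence $[x,y]$ centralizes $M_{x,y}$. The finitely many subgroups $\langle[x,y],M_{x,y}\rangle$ are therefore abelian, and they cover the commutators of $G$. This proves (2).
\end{proof}

\end{document}
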